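# Nonequilibrium roughening by two-species particles: proof of the phases and loss of directed Ising order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional growth model of Park and Kahng, in which particles of two species are deposited with probability $p$ and evaporate with probability $1-p$. Its nonequilibrium roughening transition (NRT) has been known only from simulations. We prove that the surface is smooth for $p<1/64$, and moving and rough for $p>2/3$, under both the symmetric and the asymmetric rule. Under the symmetric rule, whenever the density of vacant sites at the bottom layer is integrable in time, that layer freezes with a positive density of domain walls. The moving phase therefore has no directed Ising (DI) order. We also solve exactly a rule that differs from the original in the color of one type of deposit. It has $p_c=1/2$ and $\beta=1$ with or without symmetry, so symmetry alone does not classify the NRT.

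---

A one-dimensional interface with short-range interactions is rough in equilibrium, but a driven one can pass from a smooth to a rough phase. Such NRTs occur in polynuclear growth [1], in deposition with evaporation at terrace edges [2], and in fungal growth [3], where they are tied to directed percolation. Park and Kahng [4] added a second species, so that a single layer has two equivalent absorbing states and a DI transition. Their simulations located an NRT at $p_c\approx0.448$. They related its exponents to the DI ones and proposed that the symmetry of the rule decides the universality class. Later simulations treated dimers [5] and $q$ species [6]; see Ref. [7] for a review.

Exact results exist for the single-species model [2], and for the wetting model obtained by allowing evaporation from terraces [8], which has a two-adsorbate extension [9]. To our knowledge, neither phase of the two-species model has been established. Its dynamics is not monotone, and buried colors give it an unbounded memory.

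In this paper, we prove that both phases exist, for a class of rules containing those of Refs. [4,6]. We then obtain two results valid for every $p$: a moving surface is rough, and a symmetric surface that leaves the bottom layer is disordered in color. Finally, we test the classification by symmetry on two nearby rules. We do not determine the critical exponents of the original rule, and all numerical estimates are quoted from the literature.

The model is defined as follows. Site $x\in\mathbb Z$ carries a column of $h_x\ge0$ particles, each black or gray. The place of the $n$th particle is the *cell* $(x,n)$. Initially $h=0$, and the restricted solid-on-solid (RSOS) condition $|h_x-h_{x+1}|\le1$ always holds. Call $x$ *low* if $h_{x\pm1}\ge h_x$, and *high* if $h_{x\pm1}\le h_x$. Under the symmetric rule, a low site receives each color at rate $p/2$, unless both adjacent cells of the receiving layer hold the other color. The top particle of a high site evaporates at rate $1-p$, unless both adjacent cells of its layer hold its own color.

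In the asymmetric version, gray particles treat black neighbors as gray. Our results on heights hold for any translation-invariant rule whose rates at $x$ depend on the columns $x-1,x,x+1$ and satisfy two conditions:

(i) Deposition occurs only at low sites, at a total rate between $\kappa p$ and $p$, where $\kappa>0$.

(ii) Evaporation occurs only at occupied high sites, at a rate at most $1-p$. The rate equals $1-p$ if a neighbor is lower.

Both rules of Ref. [4] have $\kappa=1/2$, and the $q$-species rule [6] has $\kappa=1/q$.

When only the first layer may be filled, the symmetric rule gives the monolayer model, whose DI point is $\bar p_c\approx0.7485$ [4]. For the growth model we use the vacancy density $\rho_g(t)=P(h_0(t)=0)$, the mean height $m(t)=\langle h_0(t)\rangle$, and

$$C(r,t)=\langle(h_r-h_0)^2\rangle,\qquad W^2(L,t)=\Big\langle\frac1L\sum_{x=1}^L(h_x-\bar h)^2\Big\rangle ,$$

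where $\bar h$ is the average height in the window $1\le x\le L$.

We generate the dynamics by Poisson attempts of rate one at each site. An attempt carries a uniform number $U\in[0,1]$ and an independent number that selects the color. It deposits if $U$ is below the current deposition rate, and evaporates if $1-U$ is below the current evaporation rate.

Going backward from $(x,t)$, let $I_x(u)$ be the interval that starts as $\{x\}$ and is extended by one site beyond an end whenever an attempt is met at that end. Each end advances as a Poisson process of rate one. The columns in $I_x(u)$ at time $t-u$ depend only on earlier attempts inside this growing interval.

**We first show that the surface is smooth for $p<1/64$.** Let $\mathbf a=(-1,0)$ and $\mathbf b=(1,1)$. For any cells with $X_{j+1}\in\{X_j-\mathbf a,\,X_j-\mathbf b\}$ and any $t$, we prove

$$P(X_1,\dots,X_n\text{ are all occupied at time }t)\le B\,4^{-n},\qquad B=\frac{16p}{1-64p}.\tag{1}$$

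If $h_0\ge n$, the diagonal cells $(-j,n-j)$, $0\le j<n$, are occupied. Hence $P(h_0(t)\ge n)\le B4^{-n}$, and $W^2$ is bounded uniformly in $L$ and $t$. A horizontal row of cells gives $\rho_g(t)\ge(1-B4^{-n})/n$, which is positive for large $n$.

The proof is a continuous-time form of Toom's contour argument [10], and is close to the Toom cycles of Ref. [11]. It suffices to treat a finite interval with zero boundary heights, since the bound is uniform and $I_x(t)$ is finite. For this proof only, give each *cell* independent Poisson deposition marks of rate $p$ and evaporation marks of rate $1-p$. A deposition mark at $(x,n)$ can act only if $h_x=n-1$, and an evaporation mark only if $h_x=n$. Each acts with the probability that reproduces the rates.

If a particle in $X=(x,n)$ survives an evaporation mark, then $X+\mathbf a$ or $X+\mathbf b$ is occupied. Otherwise $h_{x-1}=n-1$, $h_x=n$ and $h_{x+1}\le n$, and (ii) would remove it.

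A *walk* is a finite sequence of marks in the time interval $[0,t]$, ending at a deposition mark and formed as follows. A *backward step* goes to the latest earlier mark in the current cell.

- The walk begins with a backward step.
- After an evaporation mark, it shifts by $+\mathbf a$ or $+\mathbf b$ and takes a backward step.
- After a deposition mark, it may stop. Otherwise it shifts by $-\mathbf a$ or $-\mathbf b$, and takes either a backward step or a *forward step* to any later deposition mark in that cell.

Suppose $X$ is occupied at time $s$, and let $b(X,s)$ be the time of its last deposition mark. Then $X$ is occupied from $b(X,s)$ to $s$. We claim that some walk starts from $(X,s)$ and ends at that mark, and use induction on the total number of marks before $s$.

If the first backward step finds a deposition mark, we are done. Otherwise it finds an evaporation mark that the particle survived. Shift to an occupied cell $X+\mathbf a$ or $X+\mathbf b$, and use the induction hypothesis to reach its last deposition mark, at time $s'$. Then shift back to $X$. If $s'<b(X,s)$, finish with a forward step. If $s'>b(X,s)$, apply the induction hypothesis at $(X,s')$. This proves the claim.

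The same alternative lets a walk pass from the last deposition mark of $X_j$ to that of $X_{j+1}$. On the event in Eq. (1), some walk therefore starts from $(X_1,t)$ and ends in $X_n$. If a mark appears twice, erase the loop between its appearances. The result is still a walk, because the allowed continuations depend only on the current mark. We may thus assume that all its marks are distinct. Its backward steps are then disjoint, since two overlapping ones would end at the same mark.

Let the walk have $D$ deposition marks and $E$ evaporation marks, and total backward and forward durations $T_b$ and $T_f$. Every positive shift raises twice the layer index minus $x$ by one, and every negative shift lowers it by one. Hence $E-(D-1)=-(n-1)$, that is, $D-E=n$. Also $T_b\ge T_f$.

By the Mecke formula for Poisson processes [12], the expected number of such walks is at most the sum over shifts and step types of $p^D(1-p)^Ee^{-T_b}$, integrated over the step durations. The factor $e^{-T_b}$ is the probability that the backward steps contain no other marks. Multiply the integrand by

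$$4^{D-E-n}\,e^{(T_b-T_f)/4}\ge1$$

and drop all constraints. Apart from an overall factor $4^{-n}$, the steps have the following weights:

- at most $1/3$ for a backward step to an evaporation mark;
- $16p/3$ for a backward step to a deposition mark;
- $16p$ for a forward step.

Cut the walk after each deposition mark. A piece made of backward steps has total weight at most $\sum_{j\ge0}(2/3)^j\,16p/3=16p$. The first piece is of this kind. Each later piece has two possible shifts and two possible kinds, so its weight is at most $2(16p+16p)=64p$. Summing the geometric series gives Eq. (1).

**Next, we show that the surface moves when $\kappa p>1-p$.** This means $p>2/3$ for two species and $p>q/(q+1)$ for $q$ species. We prove that there are constants $\ell$ and $T$ such that, for all $s\ge0$ and integers $k\ge0$,

$$h_0(s+kT)\ge\min_{|y|\le k\ell}h_y(s)+Y_k,\qquad\langle e^{-Y_k}\rangle\le e^{-k}.\tag{2}$$

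Jensen's inequality gives $\langle Y_k\rangle\ge k$. Taking $s<T$ and using $h\ge0$, we obtain

$$\rho_g(t)\le e^{1-t/T},\qquad m(t)\ge t/T-1.\tag{3}$$

Consider a colorless RSOS surface $f$ without a substrate, driven by the same attempts. It rises by one at a low site when $U<\kappa p$, and falls by one at a high site when $U>p$. The order $f\le h$ is preserved. Indeed, where $f_x=h_x$, a site that is low for $f$ is low for $h$, and a site that is high for $h$ is high for $f$. Conditions (i) and (ii) then force $h$ to rise whenever $f$ does, and $f$ to fall whenever $h$ does.

Start $f$ from the two-peak profile $f_y=-\big||y|-\ell\big|$. It never exceeds the wedge $\ell-|y|$, because a site touching the wedge is not low. The *dent* $d_y=\ell-|y|-f_y$ is nonnegative and has finite support. It is nonincreasing in $|y|$, with steps of at most two. The dents form a Markov chain whose transition rules do not depend on $\ell$.

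This chain is irreducible. Among the sites with $d_y>0$, one with the smallest $f_y$ is low, so every dent can be filled, and each move can be reversed. The chain obeys detailed balance with respect to

$$\pi(d)\propto\Big(\frac{1-p}{\kappa p}\Big)^{|d|},\qquad|d|=\sum_yd_y ,$$

an analog of the blocking measures of the exclusion process [13]. A dent is determined by two integer partitions, so there are at most $e^{O(\sqrt A)}$ dents with $|d|=A$. Moreover, $d_0\le\sqrt{2|d|}$. Thus $\pi$ is normalizable, and $K=\sum_d\pi(d)e^{d_0}$ is finite and independent of $\ell$.

Fix an integer $\ell$ with $e^{\ell}\ge4eK$, and let $d^*$ be the initial dent. As $T\to\infty$, $P(d(T)=d)$ tends to $\pi(d)$, and it never exceeds $\pi(d)/\pi(d^*)$. By dominated convergence we can choose $T$ with $\langle e^{d_0(T)}\rangle\le2K$. Then $Y=\ell-d_0(T)$ satisfies $\langle e^{-Y}\rangle\le1/(2e)$.

By the RSOS condition, $h(s)$ lies above the two-peak profile centered at $x$ and raised to the height $\min\{h_{x-\ell}(s),h_{x+\ell}(s)\}$. Therefore

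$$h_x(s+T)\ge\min\{h_{x-\ell}(s),h_{x+\ell}(s)\}+Y(x,s),\tag{4}$$

where $Y(x,s)$ is a copy of $Y$ built from the attempts in $(s,s+T]$. Iterating Eq. (4) $k$ times gives Eq. (2), with $Y_k$ the minimum of $2^k$ sums. The $k$ terms of each sum use disjoint time intervals and are independent. Hence $\langle e^{-Y_k}\rangle\le2^k(2e)^{-k}=e^{-k}$.

**We now turn to the surface width.** Let $N=\lfloor\min(t,L/14)\rfloor\ge3$ and $\tau=\sqrt{\ln N}$. For every $p$ and every rule in our class, we prove

$$m(t+\tau)-m(t)\le C_1\,[1+W(L,t)],\tag{5}$$

with an absolute constant $C_1$. Summing over successive time intervals, with $v=\limsup_t m(t)/t$, gives

$$\limsup_{t\to\infty}W(L,t)\ge\frac{v}{C_1}\sqrt{\ln\lfloor L/14\rfloor}-1 .$$

A phase that is both smooth and moving is thus impossible at any $p$. Logarithmic bounds are known for first-passage percolation [14] and for monotone deposition models [15]. We need no monotonicity. Instead we speed up the clocks, an idea used for one-dimensional particle systems in Ref. [16].

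At time $t-u$, for $1\le u\le N$, add extra attempts at every site at rate $g(u)=1/(u\tau)\le1$. Let $h'$ be the surface that uses all extra attempts, and $h''$ the surface that uses only those with $|x|\le3u$. Since $\int g\,du=\tau$, the surface $h'(t)$ has the law of $h(t+\tau)$.

Build the intervals $I_x(u)$ from the original and extra attempts together, so that their ends advance at rate at most two. Let $u_x$ be the supremum of the $u\le t$ for which $I_x(u)\not\subset[x-3u,x+3u]$, or zero if there are none. It has an exponential tail, uniformly in $t$ and $N$.

At time $t-u_0$ we have $h''_0=h'_0$. For $r=7N$, the cones around $0$ and $r$ are disjoint when $u\le N$, so $h''_r=h_r$ at time $t-u_r$. Afterwards each height changes by at most the number of attempts at its site in the remaining time. This number has bounded mean, by the exponential tail and the Cauchy–Schwarz inequality. Consequently

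$$\langle h''_0(t)-h''_r(t)\rangle\ge m(t+\tau)-m(t)-C_0 ,$$

with $C_0$ absolute.

The attempts driving $h''$ have a density $Z$ with respect to the original ones. The cone contains at most $7u$ sites at backward time $u\ge1$, so the Poisson likelihood ratio satisfies

$$\langle Z^2\rangle\le\exp\int_1^N7u\,g(u)^2\,du=e^7 .$$

Hence $\langle h''_0-h''_r\rangle=\langle Z(h_0-h_r)\rangle\le e^{7/2}\sqrt{C(r,t)}$.

Finally, sum the inequality $(h_{x+r}-h_x)^2\le2(h_{x+r}-\bar h)^2+2(h_x-\bar h)^2$ over $1\le x\le L-r$. This gives $C(r,t)\le8W^2(L,t)$ for every $r\le L/2$, and Eq. (5) follows.

For $\kappa p>1-p$ we obtain a bound at all large times. Put $k=\lfloor\tau/T\rfloor$. For large $N$ we have $k\ge1$ and $k\ell\le L/2$. Every $|y|\le k\ell$ is within $k/2$ of a point $ik$ with $|i|\le\ell$, so

$$\min_{|y|\le k\ell}h_y\ge h_0-\frac k2-\sum_{|i|\le\ell}|h_{ik}-h_0| .$$

Using Eq. (2), $C\le8W^2$ and $|dm/dt|\le1$, we find

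$$m(t+\tau)-m(t)\ge k/2-T-6\ell\,W(L,t).$$

Comparison with Eq. (5) gives a constant $c(p)>0$ such that

$$W^2(L,t)\ge c(p)\,\ln\min(L,t)\tag{6}$$

whenever $\min(L,t)$ is large. The moving phase is therefore rough.

**We next consider the colors of the bottom layer under the symmetric rule.** Park and Kahng attributed the deviations from DI exponents to the suppression of evaporation by upper layers. We show that in the moving phase this effect removes DI order altogether.

Let $\sigma_x(t)=\pm1$ be the color in cell $(x,1)$, with $\sigma_x(t)=0$ if the cell is vacant. Let $F(t)$ be the probability that this cell is vacant at some time in $[t,\infty)$. If $F(t)\to0$, the final colors $\sigma_x(\infty)=\pm1$ exist, and they differ from $\sigma_x(t)$ with probability at most $F(t)$. We claim that $G(r)=\langle\sigma_0(\infty)\sigma_r(\infty)\rangle$ obeys

$$|G(r)|\le4F(r/4)+8(e/4)^{r/4}.\tag{7}$$

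Compute $\sigma_0(r/4)$ using only the attempts at distance less than $r/2$ from $0$, and do the same at site $r$. The two results are independent, and have mean zero by color symmetry. An end of $I_x(r/4)$ travels a distance $r/2$ with probability at most $(e/4)^{r/4}$, by the Chernoff bound. Each result thus differs from the final color with probability at most $F(r/4)+2(e/4)^{r/4}$, which proves Eq. (7).

If the colors at $0$ and $r$ differ, one of the $r$ bonds between them is a domain wall. The final wall density therefore satisfies

$$\rho_w\ge\frac{1-G(r)}{2r}>0\quad\text{for large }r.\tag{8}$$

A vacant bottom cell is always refilled, at a rate between $p/2$ and $p$. Bounding $F(t)$ by the expected number of later depositions gives

$$F(t)\le p\int_t^\infty\rho_g(s)\,ds .\tag{9}$$

Thus, at any $p$, an integrable $\rho_g$ forces the layer to freeze with $\rho_w>0$. In the inactive DI phase, by contrast, the wall density tends to zero [7].

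For $p>2/3$ the hypothesis holds by Eq. (3), and $G(r)$ decays exponentially. This range contains the reported DI point $\bar p_c$ and the whole ordered phase of the monolayer. The exponential decay of $\rho_g$ observed in Ref. [4] would extend the conclusion to all $p>p_c$.

**Next, we examine whether symmetry classifies the NRT.** First change the symmetric rule so that a particle can enter a layer $n\ge2$ only if the three cells beneath it have the same color. The symmetry and the monolayer model are unchanged. Nevertheless, *there is no $p$ for which $h_0(t)\to\infty$ almost surely*.

Suppose there were. Then $F(t)\to0$, and Eqs. (7) and (8), which use only symmetry and locality, give permanent walls in the bottom layer. But a particle in the second layer is placed on three equal colors, and the RSOS condition keeps them fixed while it remains. The two columns at a wall therefore have height one, a contradiction. Two symmetric rules with the same DI monolayer can thus differ even in whether they have a moving phase.

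Second, return to the original symmetric rule and change one color. A hole between two particles of equal color is now filled by the *opposite* color, again at rate $p/2$. In every configuration, each height changes at the same rate as before. The monolayer keeps its two absorbing states, although they can no longer be reached from the empty lattice.

We also allow asymmetry, by offering black at rate $\alpha p$ and gray at rate $(1-\alpha)p$, with $0<\alpha<1$. In all cases a particle can neither enter nor leave a cell between two particles of its own color. This is a kinetic constraint of Fredrickson–Andersen type [17].

Take a ring of $L\ge3$ sites and put $\lambda=p/(1-p)$. Every move can be reversed. Detailed balance holds with weight $\alpha\lambda$ per black particle and $(1-\alpha)\lambda$ per gray particle.

The reachable configurations are exactly those with no complete one-color layer. No move can finish such a layer, and every other nonempty configuration has a removable particle at an edge or wall of its top layer. Summing over colors gives the height weights

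$$P(h)\propto\lambda^{\sum_xh_x}\,\big[1-\alpha^L-(1-\alpha)^L\big]^{\min_xh_x}.\tag{10}$$

A steady state exists exactly when $\lambda^L[1-\alpha^L-(1-\alpha)^L]<1$. Hence $p_c=1/2$ in the limit $L\to\infty$, for every $\alpha$.

For $\lambda<1$, the configurations with $\min h\ge1$ carry a fraction $\lambda^L$ of the weights $\lambda^{\sum h_x}$. The bracket in Eq. (10) therefore changes probabilities by at most $\lambda^L$. What remains is the wetting distribution of Ref. [8], whose width was found there to diverge as $(1-\lambda)^{-1/3}$.

The vacancy density follows from the compact transfer matrix $T_{hh'}=\lambda^{(h+h')/2}$, with $h,h'\ge0$ and $|h-h'|\le1$. Let $\mu$ be its largest eigenvalue and $\psi$ the normalized positive eigenvector, so that $\rho_g=\psi_0^2$ as $L\to\infty$. With $\phi_h=\lambda^{h/2}\psi_h$ and $\phi_{-1}=0$, the eigenvalue equation reads

$$\mu\lambda^{-h}\phi_h=\phi_{h-1}+\phi_h+\phi_{h+1}.$$

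Multiply by $\phi_{h+1}-\phi_{h-1}$ and sum over $h\ge0$. The right side telescopes to $-\phi_0^2$, and we obtain

$$\rho_g=\mu\,(\lambda^{-1/2}-\lambda^{1/2})\,S,\qquad S=\sum_h\psi_h\psi_{h+1}.$$

We have $S\le1$ and $\mu\le1+2S$. A trial vector constant on a long interval shows that $\mu\to3$ as $\lambda\to1$, and hence $S\to1$. Therefore

$$\rho_g=12\,(\tfrac12-p)\,[1+o(1)]\qquad(p\uparrow\tfrac12).\tag{11}$$

The order parameter exponent is $\beta=1$. The symmetric rule $\alpha=1/2$ and all asymmetric rules have the same limiting height distribution. In Ref. [6] this reversible wetting model arose in the limit $q\to\infty$; here two species suffice.

In summary, we have proved that the two-species growth model has a smooth phase for $p<1/64$ and a moving, rough phase for $p>2/3$, under both the symmetric and the asymmetric rule. In the symmetric case, the bottom layer freezes with domain walls whenever its vacancy density is integrable, so this moving phase is not the inactive phase of the DI class. Two nearby rules show that symmetry alone does not fix the transition: one has the same monolayer but never detaches, and the other has exact wetting exponents with or without symmetry.

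For the original rule, we have not shown that the transition in $1/64\le p\le2/3$ is unique, and Eq. (6) is weaker than the measured $W^2\sim L$. Our results suggest that its NRT is a nonequilibrium wetting transition [8], but this remains a conjecture.

---

[1] J. Kertész and D. E. Wolf, Phys. Rev. Lett. **62**, 2571 (1989).

[2] U. Alon, M. R. Evans, H. Hinrichsen and D. Mukamel, Phys. Rev. Lett. **76**, 2746 (1996); Phys. Rev. E **57**, 4997 (1998).

[3] J. M. López and H. J. Jensen, Phys. Rev. Lett. **81**, 1734 (1998).

[4] S. Park and B. Kahng, cond-mat/9807193.

[5] H. Hinrichsen and G. Ódor, Phys. Rev. Lett. **82**, 1205 (1999); cond-mat/9905212.

[6] B. Kahng and S. Park, cond-mat/9905327.

[7] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[8] H. Hinrichsen, R. Livi, D. Mukamel and A. Politi, Phys. Rev. Lett. **79**, 2710 (1997).

[9] C. Gogolin, C. Meltzer, M. Willers and H. Hinrichsen, arXiv:0809.2542.

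[10] A. L. Toom, in *Multicomponent Random Systems* (Dekker, New York, 1980); L. F. Gray, in *Perplexing Problems in Probability* (Birkhäuser, Boston, 1999).

[11] J. M. Swart, R. Szabó and C. Toninelli, arXiv:2202.10999; arXiv:2501.09660.

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, Cambridge, 2017), Chap. 4.

[13] T. M. Liggett, Ann. Probab. **4**, 339 (1976); I. Benjamini, N. Berger, C. Hoffman and E. Mossel, Trans. Amer. Math. Soc. **357**, 3013 (2005).

[14] R. Pemantle and Y. Peres, in *Probability and Phase Transition* (Kluwer, Dordrecht, 1994); C. M. Newman and M. S. T. Piza, Ann. Probab. **23**, 977 (1995); S. Chatterjee, Ann. Probab. **47**, 2140 (2019).

[15] M. D. Penrose, J. Stat. Phys. **131**, 247 (2008); T. Sudijono, arXiv:2304.07160.

[16] T. S. Mountford, J. Math. Kyoto Univ. **35**, 43 (1995); A. F. Ramírez and S. R. S. Varadhan, J. Math. Kyoto Univ. **36**, 869 (1996).

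[17] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).
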